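\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{No phase transition for random connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let the edges of a large box in $\Z^d$ fail independently with probability $p$,
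  and condition on the surviving graph being connected.
  For every $d\ge 3$ and every $0<p<1$, we prove that
  \begin{itemize}
    \item the influence of an arbitrary boundary condition decays exponentially, so there is a unique infinite-volume limit;
    \item two neighbours are joined within distance $n$, except with probability exponentially small in $n$;
    \item the logarithm of the all-terminal reliability, per vertex, tends to a smooth function of $p$.
  \end{itemize}
  The proof combines an injective repair mapping with the cluster-popping algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each edge of a finite connected graph fails independently with probability $p$.
The probability that the surviving edges connect all vertices is the all-terminal reliability,
and conditioning on this event gives a \emph{random connected subgraph}.
For $p=1/2$ this is the uniform connected subgraph studied by Grimmett and Winkler \cite{GW04}.
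In general it is the limit $q\to0$ of the random-cluster model with a fixed edge parameter \cite[Section 1.5]{Gri06}.
It can be sampled exactly by the cluster-popping algorithm of Gorodezky and Pak \cite{GP14},
whose expected running time was shown to be polynomial by Guo and Jerrum \cite{GJ19} and bounded tightly by Guo and He \cite{GH18}.

Much less is understood about this distribution on large boxes of $\Z^d$.
The basic question is whether it has a phase transition:
can the boundary condition be felt far inside the box, and can correlations become long-ranged as $p$ grows?
For $q\ge1$ such questions are approached through the FKG inequality, which fails for $q<1$.
The random connected subgraph dominates percolation with parameter $1-p$,
which is informative for small $p$ but says little once $1-p$ is subcritical.
The other two limits at $q=0$ both show long-range behaviour.
Random forests undergo a percolation transition when $d\ge3$ \cite{BCH24}.
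The uniform spanning tree, which is the limit $p\to1$ of our model, has polynomially decaying correlations,
and for $d\ge5$ its infinite-volume limit has infinitely many components \cite{Pem91}.

In this paper we show that for $d\ge 3$ there is no transition at any $p<1$.
Write $\Lambda_n=[-n,n]^d\cap\Z^d$.
The following statements hold for all large $n$, with $c>0$ depending only on $d$ and~$p$.
\begin{itemize}
  \item
    Changing the graph outside $\Lambda_{5n}$ in any way changes the probability of any event inside $\Lambda_n$
    by a factor of at most $1+e^{-cn}$.
    Hence free, wired, periodic and all other boundary conditions lead to the same measure on $\Z^d$,
    and its correlations decay exponentially.
    See Theorem~\ref{thm:mixing} and Corollary~\ref{cor:limit}.
  \item
    Under any boundary condition, the origin is joined to a given neighbour inside $\Lambda_n$ with probability at least $1-e^{-cn}$.
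    This is tight up to the value of $c$.
    In particular, the limit is almost surely connected in every dimension $d\ge3$, unlike that of the spanning tree.
    See Theorem~\ref{thm:local}.
  \item
    On tori, the logarithm of the reliability divided by the volume converges to an infinitely differentiable function of $p\in(0,1)$.
    See Corollary~\ref{cor:smooth}.
\end{itemize}
To our knowledge, neither exponential bound was known for $p$ close to $1$ in any dimension $d\ge3$.
Much of the work on $q<1$ concerns negative correlation of edges, conjectured for our model in \cite{GW04}.
Tang and Zhang study it on complete graphs \cite{TZ26a} and up to constant factors \cite{TZ26b}.
\c{C}i\c{c}eksiz and Ravichandran \cite{CR26} deduce uniqueness for random forests on $\Z^2$ from an assumed correlation inequality,
and Park \cite{Par26} proves uniqueness for $q<1$ on wired trees.
We do not use negative correlation, and we do not assume translation invariance.

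Our starting point is the method of Guo and He \cite{GH18}.
Building on \cite{GJL19}, they write the expected number of resamplings of a variable
as a ratio between the weights of configurations with one defect and with none.
They bound this ratio by an injective mapping that repairs the defect and records a label from a small auxiliary set.
For us, a defect is a pair of distinct components that both cross a shell.
Repairing it with a single edge needs too many labels, so we insert a whole path.
The total weight of the available repairs is then at least an effective conductance, which is large when $d\ge3$,
while the number of labels is controlled by the number of components crossing two thinner shells.
This recursion gives local connectivity.
To pass from local connectivity to mixing, we express probabilities through the expected numbers of resamplings in cluster-popping,
and show that these hardly depend on distant edges.

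Several other ideas are borrowed.
Labels are counted by comparing branch points with leaves, as in Burton and Keane \cite{BK89}.
The closest precedent for Theorem~\ref{thm:local} is due to Benjamini and Tassion \cite{BT17}.
They merge crossing components shell by shell, in a graph with no finite component to which independent random edges are added.
Our distribution does not come with such an independent layer, and the repair mapping takes its place.
Conditioning until only a spanning tree remains random is used for forests by Halberstam and Hutchcroft \cite{HH23}.
The block argument is of a standard kind \cite{Pis96}, and the parity argument in it is Tim\'ar's \cite{Tim13}.

\section{Cluster-popping}\label{sec:popping}

Graphs are finite, unless stated otherwise, and may have parallel edges.
Each edge $e$ of $G=(V,E)$ has a failure probability $p_e\in[0,1)$.
Surviving edges are \emph{open}, failed edges are \emph{closed}, and two vertices are \emph{joined} if there is an open path between them.
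Let $\mu$ be the product distribution of the set $S$ of open edges.
For a non-empty set $R\subseteq V$ of \emph{roots}, let $\Omega_R$ be the event that every vertex is joined to $R$, and let
\begin{align*}
  Z_R:=\mu(\Omega_R),\qquad \pi_R:=\mu(\,\cdot\mid\Omega_R).
\end{align*}
If $G$ is connected, then $Z_R>0$.
If moreover $\abs{R}=1$, then $Z_R$ is the reliability and $\pi_R$ is the law of the random connected subgraph, which we denote by $\pi_G$.

Cluster-popping replaces each edge $e$ by two opposite arcs, which fail independently with probability $p_e$.
A \emph{state} specifies the open arcs out of every vertex, including the roots.
It is \emph{$R$-connected} if every vertex reaches $R$ along open arcs.
A \emph{cluster} is a non-empty subset of $V\setminus R$ that no open arc leaves.
As in Wilson's algorithm \cite{Wil96}, we fix a \emph{resampling table},
which lists infinitely many independent samples of the outgoing arcs of each vertex.
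The algorithm starts from the first entries.
While a cluster exists, it \emph{pops} a minimal one, moving each of its vertices to the next entry.
We use two known facts.

\begin{proposition}\label{prop:known}
  Let $R\subseteq V$ be non-empty.
  \begin{enumerate}
    \item \textnormal{\cite{Bal80,GJ19}} A random state is $R$-connected with probability $Z_R$.
    \item \textnormal{\cite{GP14,GJL19}, \cite[Section 3.2]{GH18}} Suppose that $G$ is connected.
      For almost every table, the algorithm halts, and its final state does not depend on the order of the pops.
      The final state is distributed as a random state conditioned on being $R$-connected.
  \end{enumerate}
\end{proposition}

Both facts are usually stated for one root, and the general case follows by identifying the vertices of $R$.
For $v\notin R$, write $R+v:=R\cup\{v\}$ and
\begin{align*}
  g_R(v):=\frac{Z_{R+v}}{Z_R}.
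\end{align*}
A state is $(R+v)$-connected but not $R$-connected exactly when it has a unique minimal cluster and this cluster contains $v$.
So the formula in \cite[Section 3.1]{GH18} says that $g_R(v)-1$ is the expected number of resamplings of $v$.
The next lemma bounds the effect on this quantity of turning a set $\Delta$ into roots.

\begin{lemma}\label{lem:sandwich}
  Let $G$ be connected, and let $R$, $\{v\}$ and $\Delta$ be disjoint non-empty sets of vertices.
  Let $\cE$ be the event that $v$ is joined to $R$ by a path avoiding $\Delta$. Then
  \begin{align*}
    \pi_{R\cup\Delta}(\cE)\le\frac{g_{R\cup\Delta}(v)}{g_R(v)}\le 1.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $R':=(R\cup\Delta)+v$.
  A minimal cluster for the roots $R'$ is also one for the roots $R+v$.
  So we may run the algorithm with roots $R'$ to obtain a state $X$,
  and then continue on the same table with roots $R+v$ to obtain a state $Y$.
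  Proposition~\ref{prop:known} gives the laws of both states. In particular,
  \begin{align*}
    \Pr(v\text{ reaches }R\text{ in }Y)=\frac{1}{g_R(v)},\qquad
    \Pr(v\text{ reaches }R\cup\Delta\text{ in }X)=\frac{1}{g_{R\cup\Delta}(v)}.
  \end{align*}
  In the second phase, no vertex on an open path ending in $R+v$ belongs to a cluster, so such a path survives every pop.
  Hence a vertex that reaches $R+v$ in $X$ has the same outgoing arcs in $X$ and $Y$.

  Suppose that $v$ does not reach $R\cup\Delta$ in $X$.
  As $X$ is $R'$-connected, every vertex reachable from $v$ must reach $v$.
  None of these vertices changes its arcs, so $v$ does not reach $R$ in $Y$.
  This proves the upper bound.

  If $v$ reaches $R$ avoiding $\Delta$ in $X$, then $v$ reaches $R$ in $Y$.
  We claim that the former event has probability $\pi_{R'}(\cE)$.
  Fix $U$ with $R+v\subseteq U\subseteq V\setminus\Delta$.
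  A random state is $R'$-connected, with $U$ as the set of vertices that reach $R$ avoiding $\Delta$,
  if and only if three independent events occur:
  \begin{itemize}
    \item every vertex of $U$ reaches $R$ inside $U$;
    \item no arc from $V\setminus(U\cup\Delta)$ to $U$ is open;
    \item every vertex of $V\setminus U$ reaches $\Delta$ inside $V\setminus U$.
  \end{itemize}
  The same decomposition holds for undirected edges under $\mu$.
  The three probabilities agree in the two models, by Proposition~\ref{prop:known}(1) applied to $G[U]$ and $G[V\setminus U]$.
  Summing over $U$ proves the claim.
  Finally, $\cE\cap\Omega_{R'}=\cE\cap\Omega_{R\cup\Delta}$, and therefore
  \[
    \frac1{g_R(v)}\ge\pi_{R'}(\cE)=\frac{\pi_{R\cup\Delta}(\cE)}{g_{R\cup\Delta}(v)}.\qedhere
  \]
\end{proof}

Neither $g_{R\cup\Delta}(v)$ nor $\pi_{R\cup\Delta}(\cE)$ depends on the edges inside $\Delta$.
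Thus these edges have little effect on $g_R(v)$ whenever $\cE$ is likely.
The next two sections show that it is.

\section{Joining components}\label{sec:repair}

Let $\Gamma=(W,M)$ be a connected graph with edge weights $0<y_e<\infty$, and write $\wt(S):=\prod_{e\in S}y_e$.
For disjoint non-empty $K,K'\subseteq W$, the \emph{effective conductance} is
\begin{align}\label{eqn:dirichlet}
  \cC(K,K'):=\min\Big\{\sum_{e=uv\in M}y_e\big(\phi(u)-\phi(v)\big)^2 \;\Big|\; \phi=1\text{ on }K,\ \phi=0\text{ on }K'\Big\}.
\end{align}
Kirchhoff's formula states that the conductance between two vertices is the total weight of the spanning trees,
divided by the total weight of the spanning trees after the two vertices are identified \cite[Chapter 4]{LP16}.

Fix a non-empty set $T\subseteq W$ of \emph{terminals}.
As before, $\Omega_T$ consists of those $S\subseteq M$ for which every component of $(W,S)$ contains a terminal.
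The components of $S$ induce a partition of $T$.
Let $\chi(S)\ge0$ be a function of this partition that does not decrease when two parts are merged.
We consider distributions of the form
\begin{align}\label{eqn:nu}
  \nu(S)\propto\wt(S)\chi(S),\qquad S\in\Omega_T.
\end{align}
In our application, $\chi$ encodes the boundary condition.

Let $\Gamma/T$ be obtained by identifying all terminals.
The \emph{core} of $S$ is the set of edges of $S$ that lie on a cycle of $S$ in $\Gamma/T$, where loops count as cycles.
It contains every path of $S$ between two distinct terminals, so it induces the same partition of $T$ as $S$.

Given a core $H$, let $K_1,\dots,K_k$ be the components of $(W,H)$ that contain terminals, and put
\begin{align*}
  \cC_i(H):=\cC\Big(K_i,\bigcup_{j\ne i}K_j\Big),
\end{align*}
with $\cC_1(H):=0$ if $k=1$.
Let $\Gamma_H$ be obtained by contracting every component of $(W,H)$ to a vertex.
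A set $S\supseteq H$ belongs to $\Omega_T$ and has core $H$ if and only if
$S\setminus H$ is a spanning tree of $\Gamma_H$ with $K_1,\dots,K_k$ identified.
Let $f(H)$ be the total weight of these trees. Then
\begin{align}\label{eqn:core-law}
  \nu(\text{the core is }H)=\frac{\wt(H)\chi(H)f(H)}{Z_\nu},\qquad\text{where } Z_\nu:=\sum_{S\in\Omega_T}\wt(S)\chi(S).
\end{align}

Suppose that $k\ge2$.
A \emph{repair} of $K_i$ is a spanning tree $F$ of $\Gamma_H$ with only the vertices $K_j$, $j\neq i$, identified.
By Kirchhoff's formula, the total weight of the repairs is $f(H)$ times the conductance in $\Gamma_H$ between $K_i$ and the other $K_j$.
Contraction only restricts the choice of $\phi$ in \eqref{eqn:dirichlet}, so
\begin{align}\label{eqn:repair-weight}
  \sum_{F\text{ a repair of }K_i}\wt(F)\ge f(H)\,\cC_i(H).
\end{align}
A repair $F$ contains a unique path $\gamma$ from $K_i$ to the identified vertex.
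The set $H\cup F$ belongs to $\Omega_T$, its core is $H\cup\gamma$,
and its partition of $T$ arises from that of $H$ by merging two parts.
In particular, $\chi(H\cup F)\ge\chi(H)$.

The path $\gamma$ may be long, but few labels are needed to find it again.

\begin{lemma}\label{lem:injective}
  Every $S\in\Omega_T$ has at most $4\abs{T}$ preimages under the mapping $(H,i,F)\mapsto H\cup F$.
\end{lemma}
\begin{proof}
  The \emph{bridge forest} of a core $H'$ has as its nodes the $2$-edge-connected components of $(W,H')$, including single vertices,
  and as its edges the bridges of $(W,H')$.
  Terminals are not identified here.
  Every leaf contains a terminal, as otherwise its bridge would lie on no cycle of $H'$ in $\Gamma/T$.
  Call a node \emph{special} if it contains a terminal or has degree at least $3$.
  A forest has no more nodes of degree at least $3$ than leaves, so at most $2\abs{T}$ nodes are special.
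  All other nodes have degree $0$ or $2$.
  Hence the bridges split into at most $2\abs{T}$ \emph{segments},
  namely paths whose end nodes are special and whose inner nodes are not.

  Let $S=H\cup F$, with core $H'=H\cup\gamma$. We claim that $\gamma$ is a segment of $H'$.
  As $\gamma$ is a simple path between distinct vertices of $\Gamma_H$, its edges are bridges of $H'$.
  So the bridge forest of $H'$ is that of $H$ with these edges added.
  An inner vertex of $\gamma$ is a component of $H$ without terminals.
  It contains no leaf of the bridge forest of $H$, so it is a single node, and its degree becomes $2$.
  Now consider a node at which $\gamma$ ends, and suppose that it contains no terminal.
  It lies in some $K_j$, which does contain a terminal, so it is not isolated in the bridge forest of $H$.
  It is not a leaf there either, so its degree becomes at least $3$.
  The claim follows.

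  Given $S$ and the segment $\gamma$, directed away from $K_i$,
  we recover $H=H'\setminus\gamma$, then $F=S\setminus H$, and then $i$.
  There are at most $4\abs{T}$ directed segments.
\end{proof}

In the language of \cite{GH18}, we have an injective mapping that does not decrease weights, with an auxiliary set of size $4\abs{T}$.
It yields our main technical tool.

\begin{theorem}\label{thm:repair}
  If $S$ has the distribution \eqref{eqn:nu} and $H$ is its core, then
  $\Ex\sum_i\cC_i(H)\le4\abs{T}$.
\end{theorem}
\begin{proof}
  By \eqref{eqn:core-law}, \eqref{eqn:repair-weight} and Lemma~\ref{lem:injective},
  \[
    Z_\nu\cdot\Ex\sum_i\cC_i(H)\le\sum_{(H,i,F)}\wt(H\cup F)\,\chi(H\cup F)\le4\abs{T}Z_\nu.\qedhere
  \]
\end{proof}

\section{Local connectivity}\label{sec:local}

From now on $d\ge3$ and $0<p<1$ are fixed, and implicit constants may depend on both.
Distances in $\Z^d$ are measured in the maximum norm $\abs{\,\cdot\,}$.
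Let $\Lambda_n(x):=x+\Lambda_n$, and call $\partial\Lambda_n:=\{x\in\Z^d: \abs{x}=n\}$ a \emph{sphere}.
For $U\subseteq\Z^d$, let $E(U)$ be the set of nearest-neighbour edges with both ends in $U$.
A path is \emph{inside} $U$ if it uses only these edges.

\begin{definition}\label{def:extension}
  A connected graph $G$ with failure probabilities is a \emph{$p$-extension} of the box $\Lambda=\Lambda_n(x)$
  if it contains $(\Lambda,E(\Lambda))$ as a subgraph, no other edge of $G$ has an end in $\Lambda_{n-1}(x)$,
  and $p_e\le p$ for all $e\in E(\Lambda)$.
\end{definition}

This covers all boundary conditions, since boundary vertices can be identified using edges with $p_e=0$.
A $p$-extension of $\Lambda$ is also a $p$-extension of every smaller box contained in $\Lambda$.
Conditioning $\pi_G$ on the status of some edges amounts to deleting the closed ones and setting $p_e=0$ on the open ones.
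If none of these edges is in $E(\Lambda)$, then the result is again a $p$-extension of~$\Lambda$.

\subsection{Crossing components}

The dimension enters through the following bound.

\begin{lemma}\label{lem:sphere}
  There is a constant $C_d$ such that for $n\ge2$ and $1\le s\le n$,
  the conductance between any two vertices of $(\partial\Lambda_s,E(\partial\Lambda_s))$, with unit weights, is at least $1/(C_d\log n)$.
\end{lemma}
\begin{proof}
  Effective resistance, the reciprocal of conductance, is a metric, and it does not increase when the graph is enlarged.
  Between any two vertices of the grid $[-s,s]^2$ it is $O(\log 2s)$. See \cite[Chapter 2]{LP16} for these facts.
  We can move between any two vertices of $\partial\Lambda_s$ through at most three faces,
  in at most $3d$ steps that each change one coordinate and stay in a face.
  As faces have dimension $d-1\ge2$, each step takes place in a copy of $[-s,s]^2$ contained in $\partial\Lambda_s$.
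\end{proof}

For $1\le a<b$, consider the shell $D(a,b):=\{x\in\Z^d: a\le\abs{x}\le b\}$.
By a component of a shell we mean a component formed by the open edges inside it.
Let $N(a,b)$ be the number of components of $D(a,b)$ that \emph{cross} it, that is, meet both $\partial\Lambda_a$ and $\partial\Lambda_b$.

\begin{lemma}\label{lem:recursion}
  Let $G$ be a $p$-extension of $\Lambda_n$. Let $a\ge1$, $h\ge2$ and $b=a+3h\le n$. Under $\pi_G$,
  \begin{align*}
    \Ex\big[N(a,b)\,\mathbf{1}_{N(a,b)\ge2}\big]\le
    \frac{4C_d\,p\log n}{(1-p)(h-1)}\,\Ex\big[N(a,a+h)+N(b-h,b)\big].
  \end{align*}
\end{lemma}
\begin{proof}
  Call $x$ a \emph{middle} vertex if $a+h<\abs{x}<b-h$, and let $M$ be the set of edges incident to middle vertices.
  By continuity we may assume that $p_e>0$ on $M$.
  Put $y_e:=(1-p_e)/p_e\ge(1-p)/p$.

  Condition on all edges not in $M$. This fixes the components of the side shells $D(a,a+h)$ and $D(b-h,b)$.
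  Contract each of these components to a vertex, and discard those incident to no edge of $M$.
  Together with the middle vertices, this gives a connected graph $\Gamma$ with edge set $M$.
  Let $T$ consist of the remaining contracted components that meet $\partial\Lambda_a\cup\partial\Lambda_b$.
  Each of them crosses its side shell, so
  \begin{align}\label{eqn:terminals}
    \abs{T}\le N(a,a+h)+N(b-h,b).
  \end{align}

  A non-terminal vertex of $\Gamma$ is a set of lattice points that no open edge outside $M$ leaves.
  Thus $S$ can connect $G$ only if $S\cap M\in\Omega_T$.
  In that case, whether $S$ connects $G$ depends only on the partition of $T$ induced by $S\cap M$, and merging parts preserves connectivity.
  Hence the conditional law of $S\cap M$ has the form \eqref{eqn:nu}.
  Let $H$ be its core.

  Distinct components crossing $D(a,b)$ give distinct components of $S\cap M$ in $\Gamma$.
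  Each of these contains a path from a terminal in the inner side shell to a terminal in the outer one.
  This path lies in $H$, and it visits each of the $h-1$ spheres $\partial\Lambda_s$ with $a+h<s<b-h$.
  So at least $N(a,b)$ of the sets $K_i$ meet all of these spheres.

  Suppose that $N(a,b)\ge2$, and let $K_i$ be one of these sets.
  A function $\phi$ allowed in the definition of $\cC_i(H)$ takes both values $0$ and $1$ on each of the spheres.
  The spheres are disjoint subgraphs of $\Gamma$, so \eqref{eqn:dirichlet} and Lemma~\ref{lem:sphere} give
  \begin{align*}
    \cC_i(H)\ge\frac{1-p}{p}\cdot\frac{h-1}{C_d\log n}.
  \end{align*}
  Now apply Theorem~\ref{thm:repair} and \eqref{eqn:terminals}, and average over the edges not in $M$.
\end{proof}

Each use of Lemma~\ref{lem:recursion} gains a factor almost linear in the width of the shell.
A bounded number of uses therefore overcomes the trivial bound on $N(a,b)$.

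\begin{lemma}\label{lem:block}
  For every $\delta>0$ there is an integer $L$, depending only on $d$, $p$ and $\delta$, with the following property.
  For every $p$-extension $G$ of $\Lambda_{2L}$, with $\pi_G$-probability at least $1-\delta/2$,
  all vertices of $\Lambda_L$ are joined to each other inside $\Lambda_{2L}$.
\end{lemma}
\begin{proof}
  Let $L$ be a large multiple of $3^{d+1}$.
  For $1\le j\le d+1$, let $m_j$ be the maximum of $\Ex N(a,b)$ over $L\le a<b\le2L$ with $b-a=L/3^j$. Put
  \begin{align*}
    \theta:=\frac{8C_d\,p\log(2L)}{(1-p)(L/3^{d+1}-1)}=O\Big(\frac{\log L}{L}\Big).
  \end{align*}
  Lemma~\ref{lem:recursion} gives $m_j\le1+\theta m_{j+1}$ for $j\le d$,
  and trivially $m_{d+1}\le\abs{\partial\Lambda_{2L}}=O(L^{d-1})$. Hence, for large $L$,
  \begin{align*}
    m_1\le1+\theta+\dots+\theta^{d-1}+\theta^dm_{d+1}\le2.
  \end{align*}
  One more use of Lemma~\ref{lem:recursion} gives $\pi_G(N(L,2L)\ge2)\le2\theta$, which is at most $\delta/2$ for large $L$.

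  Every vertex of $\Lambda_L$ is joined to $\partial\Lambda_{2L}$ inside $\Lambda_{2L}$,
  and hence to a component crossing $D(L,2L)$.
  If there is only one such component, then all these vertices are joined to each other.
\end{proof}

\subsection{An exponential tail}

Fix $\delta:=(2\cdot3^d)^{-5^d}$, and let $L=L(p)$ be given by Lemma~\ref{lem:block}.
Let $G$ be a $p$-extension of a box $\Lambda$.
A \emph{site} of $\Lambda$ is a point $z\in\Z^d$ whose \emph{block} $\Lambda_{2L}(Lz)$ is contained in $\Lambda$.
The site is \emph{bad} if the vertices of $\Lambda_L(Lz)$ are not all joined inside its block.
A \emph{chain} is a sequence of distinct sites in which consecutive sites are at distance $1$.

Conditional on all edges not inside its block, a site is bad with probability at most $\delta/2\le\delta$.
Among any $k$ sites, at least $k/5^d$ are congruent modulo $5$, and these have disjoint blocks.
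So the $k$ sites are all bad with probability at most $\delta^{k/5^d}=(2\cdot3^d)^{-k}$.
At most $3^{dk}$ chains of $k$ sites start at a given site $z$. Therefore
\begin{align}\label{eqn:peierls}
  \Pr(\text{some chain of $k$ bad sites starts at }z)\le2^{-k}.
\end{align}

\begin{theorem}\label{thm:local}
  Let $d\ge3$ and $0<p<1$. For every $p$-extension $G$ of $\Lambda_n$ and every neighbour $v$ of the origin,
  \begin{align*}
    \pi_G(0\text{ and }v\text{ are not joined inside }\Lambda_n)\le4\cdot2^{-n/L(p)}.
  \end{align*}
\end{theorem}
\begin{proof}
  We may assume that $n\ge2L$.
  Let $K$ be the set of vertices joined to $0$ inside $\Lambda_n$, and suppose that $v\notin K$.
  Let $J\subseteq E(\Lambda_n)$ be the set of edges with exactly one end in $K$. All of them are closed.
  Say that two edges of $J$ are \emph{linked} if they lie on a common unit square,
  and let $J_0$ be the set of edges that can be reached from the edge $0v$ by a sequence of links.

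  Every unit square of $\Lambda_n$ has an even number of edges in $J$, and either all or none of these are in $J_0$.
  Unit squares generate the cycle space of the box, so every closed walk inside $\Lambda_n$ traverses $J_0$ an even number of times.
  Form a closed walk from the edge $0v$, open paths from $0$ and from $v$ to $\partial\Lambda_n$, and a path inside $\partial\Lambda_n$.
  It follows that $J_0$ contains an edge of $E(\partial\Lambda_n)$.

  Take a sequence of linked edges from $0v$ to this edge.
  Choose an end $x$ of each, starting with $0$, and let $z:=\lfloor x/L\rfloor$ coordinatewise.
  Both ends of the edge lie in $\Lambda_L(Lz)$, so $z$ is bad whenever it is a site, that is, whenever $\abs{z}\le n/L-2$.
  Consecutive points $z$ are at distance at most $1$, and the last has $\abs{z}\ge\lfloor n/L\rfloor$.
  Thus a chain of $\lfloor n/L\rfloor-1$ bad sites starts at $0$, and \eqref{eqn:peierls} applies.
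\end{proof}

\subsection{A tight example}

The decay in Theorem~\ref{thm:local} cannot be faster than exponential.
Let $p_e=p$ on $E(\Lambda_n)$, and join all of $\partial\Lambda_n$ to one new vertex by edges that never fail.
Let $I$ be the straight path from $0$ to $-nv$, and let $U$ be the set of vertices of $\Lambda_n$ within distance $1$ of $I$.
Consider the pattern on $E(U)$ in which an edge is closed if and only if it has exactly one end on $I$.
This pattern separates $0$ from $v$ inside $\Lambda_n$.
It also joins every vertex of $U$ to $\partial\Lambda_n$, so imposing it on a connected subgraph leaves the subgraph connected.
Its probability is therefore at least $\min\{p,1-p\}^{\abs{E(U)}}=e^{-O(n)}$.

\section{Spatial mixing}\label{sec:mixing}

Let $G$ be a $p$-extension of $\Lambda_{5n}$, where $n$ is large.
For $\eta\subseteq E(\Lambda_n)$, we also write $\eta$ for the event $S\cap E(\Lambda_n)=\eta$.
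Call $\eta$ \emph{feasible} if $\mu(\eta)>0$ and every component of $(\Lambda_n,\eta)$ meets $\partial\Lambda_n$.
This holds if and only if $\pi_G(\eta)>0$.
Let $\omega$ denote the distribution $\pi_R$ for the lattice graph on $\Lambda_{2n}$ with roots $R=\partial\Lambda_{2n}$.
It does not depend on the rest of $G$.

We will compare $\pi_G(\eta)$ with $\omega(\eta)$ by adding roots one at a time, until they include $\partial\Lambda_{2n}$.
Each step has a small error if the roots already form a connected set of large diameter, so we first have to find such a set.

\subsection{Finding a large root}

Revealing edges to find a long open path would also reveal closed edges, which Theorem~\ref{thm:local} does not allow.
We reveal a random subset of the open edges instead.

Let $B:=\Lambda_n((3n,0,\dots,0))$ and $\eps:=\delta/(2\abs{E(\Lambda_{2L})})$, with $\delta$ and $L=L(p)$ as above.
Independently of $S$ and of each other, \emph{hide} the edges of $E(B)$ with probability $\eps$.
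Let $P$ be the set of edges of $E(B)$ that are open and not hidden.
Conditional on $P$, the law of $S$ is $\pi_{G_P}$, where $G_P$ is $G$ with the failure probabilities on $E(B)$ changed to
\begin{align*}
  0\quad\text{for }e\in P,\qquad\qquad\frac{p_e}{p_e+\eps(1-p_e)}\quad\text{for }e\in E(B)\setminus P.
\end{align*}
Thus $G_P$ is a $p'$-extension of $\Lambda_{5n}$, where $p':=p/(p+\eps(1-p))<1$ depends only on $d$ and $p$.
Let $\cG$ be the event that $P$ contains a path whose ends are at distance at least $n$.

\begin{lemma}\label{lem:root}
  For every feasible $\eta$ we have $\Pr(\cG\mid\eta)\ge1-e^{-\Omega(n)}$, uniformly in $G$ and $\eta$.
\end{lemma}
\begin{proof}
  After conditioning on $\eta$ we still have a $p$-extension of $B$.
  Call a site of $B$ \emph{spoiled} if it is bad or its block contains a hidden edge.
  Conditional on everything concerning the edges not inside its block, a site is spoiled with probability at most $\delta/2+\delta/2$.
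  Hence \eqref{eqn:peierls} holds for spoiled sites too.

  Let $k:=\lceil n/L\rceil+1$.
  For large $n$, the sites of $B$ contain a two-dimensional $k\times k$ square.
  By planar duality, either a chain of spoiled sites crosses it from top to bottom,
  or a nearest-neighbour path of unspoiled sites crosses it from left to right.
  The first case has probability at most $k2^{-k}$.
  In the second case, $P$ connects each box $\Lambda_L(Lz)$ along the path, and consecutive boxes overlap.
  So $P$ connects two vertices at distance at least $(k-1)L\ge n$.
\end{proof}

\subsection{Growing the root}

\begin{lemma}\label{lem:grow}
  If $P$ satisfies $\cG$ and $\eta$ is feasible, then $\abs{\log(\pi_{G_P}(\eta)/\omega(\eta))}\le e^{-\Omega(n)}$,
  uniformly in $G$, $P$ and $\eta$.
\end{lemma}
\begin{proof}
  We work in $G_P$.
  Let $R_0$ be the vertex set of a path in $P$ whose ends are at distance at least $n$.
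  Its edges never fail, so $\pi_{G_P}=\pi_{R_0}$.
  The set $A:=B\cup\partial\Lambda_{2n}$ is connected in the lattice and contains $R_0$.
  List $A\setminus R_0$ as $v_1,\dots,v_s$ so that, with $R_j:=R_{j-1}+v_j$, each $v_j$ has a lattice neighbour in $R_{j-1}$.
  Here $s=O(n^d)$ and $R_s=A$.

  The event $\Omega_A$ is the intersection of two events.
  One says that every vertex of $\Lambda_{2n-1}$ is joined to $\partial\Lambda_{2n}$,
  and depends only on the edges with an end in $\Lambda_{2n-1}$.
  The other concerns the vertices outside $\Lambda_{2n}$, and depends only on the remaining edges.
  Since $B$ is disjoint from $\Lambda_{2n-1}$, we get $\pi_A(\eta)=\omega(\eta)$.

  Consider one step, with $R=R_{j-1}$ and $v=v_j$, and let $\Delta:=\Lambda_n$.
  A superscript $\eta$ refers to the connected graph obtained by deleting $E(\Delta)\setminus\eta$ and setting $p_e=0$ on $\eta$.
  As $\pi_R(\eta)=\mu(\eta)Z_R^\eta/Z_R$,
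  \begin{align*}
    \frac{\pi_{R+v}(\eta)}{\pi_R(\eta)}=\frac{g_R^\eta(v)}{g_R(v)}.
  \end{align*}
  Apply Lemma~\ref{lem:sandwich} to both graphs.
  They differ only inside $\Delta$, so they share the values of $g_{R\cup\Delta}(v)$ and $\alpha:=\pi_{R\cup\Delta}(\cE)$. Hence
  \begin{align}\label{eqn:step}
    \alpha\le\frac{\pi_{R+v}(\eta)}{\pi_R(\eta)}\le\frac1\alpha.
  \end{align}

  It remains to bound $\alpha$.
  Let $u\in R$ be a lattice neighbour of $v$, let $m:=\lfloor n/3\rfloor$, and let $Q:=\Lambda_m(u)$.
  As $2n\le\abs{u}\le4n$, we have $Q\subseteq\Lambda_{5n}\setminus\Delta$.
  As $R_0$ has diameter at least $n>2m$, some $w\in R$ lies outside $Q$.
  Form $G^*$ from $G_P$ by setting $p_e=0$ on $E(R)\cup E(\Delta)$ and adding an edge from $w$ to $\Delta$ that never fails.
  Both $R$ and $\Delta$ are connected in the lattice, so $\pi_{G^*}$ and $\pi_{R\cup\Delta}$ induce the same law on all other edges.
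  Moreover, $G^*$ is a $p'$-extension of $Q$.
  If $v$ is joined to $u$ inside $Q$, then this path, stopped at its first vertex in $R$, shows that $\cE$ occurs.
  Theorem~\ref{thm:local} therefore gives
  \begin{align*}
    \alpha\ge1-4\cdot2^{-m/L(p')}.
  \end{align*}
  Multiplying \eqref{eqn:step} over the $O(n^d)$ steps proves the lemma.
\end{proof}

The two lemmas give our main result.

\begin{theorem}\label{thm:mixing}
  Let $d\ge3$ and $0<p<1$. There are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$.
  If $G$ and $G'$ are $p$-extensions of $\Lambda_{5n}$ with the same failure probabilities on $E(\Lambda_{5n})$,
  then for every event $\cA$ determined by $E(\Lambda_n)$,
  \begin{align*}
    \pi_G(\cA)\le(1+e^{-cn})\,\pi_{G'}(\cA).
  \end{align*}
\end{theorem}
\begin{proof}
  For feasible $\eta$, computing the probability of $\eta\cap\cG$ in two ways gives
  \begin{align*}
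    \pi_G(\eta)\Pr(\cG\mid\eta)=\sum_{P\text{ satisfying }\cG}\Pr(P)\,\pi_{G_P}(\eta).
  \end{align*}
  By Lemma~\ref{lem:root}, both $\Pr(\cG\mid\eta)$ and its average $\Pr(\cG)$ are at least $1-e^{-\Omega(n)}$.
  With Lemma~\ref{lem:grow}, this yields $\abs{\log(\pi_G(\eta)/\omega(\eta))}\le e^{-\Omega(n)}$.
  The same holds for $G'$, with the same $\omega$ and the same feasible configurations.
  Summing over $\eta\in\cA$ completes the proof.
\end{proof}

\subsection{The infinite lattice}

\begin{corollary}\label{cor:limit}
  Let $d\ge3$ and $0<p<1$. There is a probability measure $\pi_\infty$ on subgraphs of $\Z^d$
  such that $\pi_{G_n}\to\pi_\infty$ weakly for every sequence of $p$-extensions $G_n$ of $\Lambda_n$ with $p_e=p$ on $E(\Lambda_n)$.
  This measure is translation invariant and is supported on connected spanning subgraphs.
  If $n\ge n_0$, the event $\cA$ is determined by $E(\Lambda_n)$, and $\cB$ is determined by the edges not in $E(\Lambda_{5n})$, then
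  \begin{align}\label{eqn:ratio-mixing}
    \abs{\pi_\infty(\cA\cap\cB)-\pi_\infty(\cA)\pi_\infty(\cB)}\le e^{-cn}\pi_\infty(\cA)\pi_\infty(\cB).
  \end{align}
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:mixing}, the probabilities of a fixed local event form a Cauchy sequence, whose limit does not depend on the graphs $G_n$.
  A fixed translate of $G_n$ is a $p$-extension of $\Lambda_{n-O(1)}$, which gives invariance.
  The bound of Theorem~\ref{thm:local} passes to the limit, so almost surely all pairs of neighbours are joined.
  Finally, conditioning on edges not in $E(\Lambda_{5n})$ gives another $p$-extension of $\Lambda_{5n}$.
  So Theorem~\ref{thm:mixing} implies \eqref{eqn:ratio-mixing} in every finite $p$-extension of $\Lambda_{5n}$.
  It passes to the limit for local $\cB$, and extends to all $\cB$ by approximation.
\end{proof}

\begin{corollary}\label{cor:smooth}
  Let $d\ge3$, and let $Z_\ell(p)$ be the all-terminal reliability of the torus $(\Z/\ell\Z)^d$ when every edge fails with probability $p$.
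  Then $\lim_{\ell\to\infty}\ell^{-d}\log Z_\ell(p)$ exists and is infinitely differentiable on $(0,1)$.
\end{corollary}
\begin{proof}
  Let $e_0$ be an edge at the origin, and let $\rho_\ell(p)\in[0,p]$ be the probability that it is closed in the random connected subgraph of the torus.
  Differentiating $\log Z_\ell$ and using $Z_\ell(0)=1$, we get
  \begin{align*}
    \ell^{-d}\log Z_\ell(p)=d\int_0^p\frac{\rho_\ell(x)-x}{x(1-x)}\,\mathrm{d}x.
  \end{align*}
  The integrand is bounded, and $\rho_\ell$ converges pointwise by Corollary~\ref{cor:limit}. So the limit exists.
  By the Arzel\`a--Ascoli theorem, it remains to bound each derivative of $\rho_\ell$ with respect to $\log\frac{p}{1-p}$,
  uniformly in $\ell$ and in $p\le p_0$, for each fixed $p_0<1$.
  We use the constants of Theorem~\ref{thm:mixing} for $p_0$.

  The $k$-th derivative is the sum, over edges $e_1,\dots,e_k$, of the joint cumulant of the indicators that $e_0,e_1,\dots,e_k$ are closed.
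  Let $r_i$ be the distance on the torus from the origin to the farther end of $e_i$, and suppose that $r:=\max_ir_i$ is large.
  With $n_j:=\lfloor r/6^j\rfloor$, the $k$ intervals $(n_j,5n_j]$, $1\le j\le k$, are disjoint and contain neither $r_0=1$ nor $r$.
  Hence one of them contains no $r_i$.
  The edges then fall into two non-empty groups, one in $E(\Lambda_{n_j})$ and one disjoint from $E(\Lambda_{5n_j})$.
  By \eqref{eqn:ratio-mixing} on the torus, every joint moment factorises over the groups up to an error $e^{-cn_j}$.
  The cumulant is a fixed polynomial in these moments and vanishes for independent groups, so it is $O_k(e^{-cr/6^k})$.
  Only $O_k(r^{dk})$ tuples have a given value of $r$, and so the sum is bounded.
\end{proof}

\section{Concluding remarks}

Our argument needs $d\ge3$.
In the plane the spheres are cycles, and the gain in Lemma~\ref{lem:recursion} no longer grows with the size of the box.
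There the model is dual to the random forests studied in \cite{BCHS21}.

We have not tried to optimise the rates of decay, and it would be interesting to find their true order as $p\to1$.
We also do not know whether the function in Corollary~\ref{cor:smooth} is analytic.
Finally, Lemma~\ref{lem:sandwich} and Theorem~\ref{thm:repair} hold on all graphs.
It is natural to ask which other families satisfy Theorem~\ref{thm:mixing},
and whether spatial mixing of this kind leads to deterministic polynomial-time approximation of network reliability.

\end{document}
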